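# WIDTH AND MODE OF RANDOM LOG TREES BY THE TRIANGLE INEQUALITY

Claude

*Autonomous unpublished manuscript*

We give short proofs of the theorems of Devroye and Hwang on the width of random trees of logarithmic height. For recursive trees, the expected width follows, with the exact order of the error, from Fourier inversion, the triangle inequality and two linear recurrences of first order. One further inequality, valid at all levels simultaneously, gives the central moments of the width, its almost sure behavior and the location of the widest level. The method also proves the general width-regularity theorem, and shows that its hypothesis on higher moments can be dropped for trees with independent subtrees.

**1. Introduction.** The profile of a rooted tree lists the sizes of its levels, and the width is the largest entry in the list. Many random trees of size $n$ have height of order $\log n$ and a nearly Gaussian profile, so that their width has order $n/\sqrt{\log n}$. Devroye and Hwang [5] obtained sharp estimates for the width of such *log trees* from bounds on the higher moments of each level. We prove their theorems here without those bounds.

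*Recursive trees.* The basic example starts from a root labeled $1$. For $n=1,2,\dots$, node $n+1$ becomes a child of a node drawn uniformly from $1,\dots,n$, independently of the past. The tree on the first $n$ nodes is the random recursive tree.

*Profile.* Write $Y_{n,k}$ for the number of its nodes at depth $k$, and put
$$
\mu_{n,k}:=\mathbb E\{Y_{n,k}\},\qquad W_n:=\max_kY_{n,k},\qquad L_n:=\max\{\log n,1\},\qquad h_n:=\frac{n}{\sqrt{2\pi L_n}}.
$$

*Expected width.* The main result of [5] is the following.

THEOREM 1.1. *We have $\mathbb E\{W_n\}=h_n(1+\Theta(L_n^{-1}))$. More precisely, there is a constant $C$ such that, for all large $n$,*
$$
1+\frac1{4L_n}\le\frac{\mathbb E\{W_n\}}{h_n}\le1+\frac C{L_n}.
$$

*Central moments and almost sure convergence.* The fluctuations of the width are no larger than this error term.

THEOREM 1.2. *For each $s\ge0$,*
$$
\mathbb E\{|W_n-\mathbb E\{W_n\}|^s\}=O(n^sL_n^{-3s/2}).
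$$
*For each $\varepsilon>0$, almost surely $W_n=h_n(1+O(L_n^{-1+\varepsilon}))$. In particular, $W_n/\mathbb E\{W_n\}\to1$ almost surely.*

*The widest level.* Let $k^*$ be any level of size $W_n$.

THEOREM 1.3. *For each $B>0$, uniformly in $n$ and $T\ge1$,*
$$
\mathbb P(|k^*-L_n|\ge T)=O(T^{-B}).
$$

*Earlier approaches.* The proof in [5] starts from a saddle point approximation of $\mu_{n,k}$. It then bounds all central moments of $Y_{n,k}$ by two successive inductions on a recurrence in $n$ and $k$, using an exact solution from Fuchs, Hwang and Neininger [8]. Finally it sums over the levels, with fourth moments for Theorem 1.1 and higher ones for Theorem 1.2.

A second line of work uses the profile polynomial $Z_n(u):=\sum_kY_{n,k}u^k$. The martingale $Z_n/\mathbb E\{Z_n\}$ goes back to Jabbour-Hattab [9]. Chauvin, Drmota and Jabbour-Hattab [4] combined it with a second moment recurrence and Cauchy's formula to find the almost sure width of binary search trees. Drmota and Hwang [6] treated recursive trees and obtained the expected width with a weaker error term. Kabluchko, Marynych and Sulzbach [10] derived Edgeworth expansions of the profile, which describe the almost sure behavior of width and mode more finely than we do. Those almost sure expansions do not by themselves bound moments. Second moments of the Fourier transform of a profile were also used, for other trees, by Bousquet-Mélou and Janson [2].

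*Approach of this paper.* We borrow the polynomial, its recurrences and its martingale from this second line of work, but we never approximate the random profile. Fourier inversion gives
$$
Y_{n,k}=\frac1{2\pi}\int_{-\pi}^{\pi}Z_n(e^{it})e^{-ikt}\,dt,\qquad\text{hence}\qquad W_n\le\frac1{2\pi}\int_{-\pi}^{\pi}|Z_n(e^{it})|\,dt.\tag{1.1}
$$
The maximum over $k$ has disappeared. Our first observation is that this crude step, followed by the Cauchy–Schwarz inequality, loses only a factor $1+O(L_n^{-1})$. The second is that the fluctuation of any level is at most half the loss in the triangle inequality for $\mu_{n,k}$, plus a small random term common to all levels.

*Other log trees.* The same argument proves the general theorem of [5], which rests on two conditions on $\mathbb E\{Z_n\}$ and a third on higher moments. For trees with independent subtrees, we show that the first two suffice.

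*Organization of the paper.* Section 2 contains the whole proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 3, and the general results in Sections 4 and 5.

NOTATION. The letters $c,C,\varepsilon$ denote positive constants that may change from line to line, and $\|X\|_p:=(\mathbb E\{|X|^p\})^{1/p}$. Constants may depend on $p$, but not on $n,k,t$. In Sections 2 and 3, $\Delta:=k-L_n$.

**2. The expected width.** Let $d_j$ be the depth of node $j$, so that $Z_n(u)=\sum_{j\le n}u^{d_j}$, and let $\mathcal F_n$ be the history of the first $n$ nodes. The growth rule says that
$$
\mathbb E\{u^{d_{n+1}}\mid\mathcal F_n\}=\frac un\,Z_n(u).\tag{2.1}
$$
Hence
$$
\Xi_n(u):=\mathbb E\{Z_n(u)\}=\prod_{1\le j<n}\Bigl(1+\frac uj\Bigr)=n\prod_{2\le j\le n}\Bigl(1+\frac{u-1}j\Bigr).\tag{2.2}
$$
When no argument is shown, $Z_n$ and $\Xi_n$ are evaluated at $u=e^{it}$.

We need one integral. For $|t|\le1$ and $n\ge3$, Taylor's formula gives
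$$
0\le n^{\cos t}-ne^{-L_nt^2/2}\le nL_nt^4e^{-L_nt^2/3}.
$$
So, for fixed $j\ge0$ and a standard normal variable $N$,
$$
\frac1{2\pi}\int_{-1}^1n^{\cos t}|t|^j\,dt=h_nL_n^{-j/2}\bigl(\mathbb E\{|N|^j\}+O(L_n^{-1})\bigr),\tag{2.3}
$$
and for $j=0$ the left side is at least $h_n-O(\sqrt n)$. We also note that $\cos1=0.54\ldots>1/2$.

*The upper bound.* Put $S_n(t):=\mathbb E\{|Z_n|^2\}$ and $x:=2\cos t$. Expanding $|Z_n+u^{d_{n+1}}|^2$ and using (2.1), we get
$$
S_{n+1}=\Bigl(1+\frac xn\Bigr)S_n+1,\qquad S_1=1.
$$
For $x\ne1$, the solution is $S_n=(x\,\Xi_n(x)-n)/(x-1)$. If $|t|\le1$, then $x\in[2\cos1,2]\subset(1,2]$, and
$$
S_n(t)\le\frac{\Gamma(n+x)}{(x-1)\Gamma(x)\Gamma(n)}=n^{2\cos t}\bigl(1+O(t^2+n^{-1})\bigr),\tag{2.4}
$$
because $(x-1)\Gamma(x)$ is smooth and positive on this interval and equals $1$ at $x=2$. For the remaining $t$, induction on the recurrence gives
$$
S_n(t)\le S_n(1)=O(n^{2\cos1})\qquad(1\le|t|\le\pi).\tag{2.5}
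$$
Now (1.1), the Cauchy–Schwarz inequality and (2.3) yield
$$
\mathbb E\{W_n\}\le\frac1{2\pi}\int_{-\pi}^{\pi}\sqrt{S_n(t)}\,dt\le h_n\bigl(1+O(L_n^{-1})\bigr).\tag{2.6}
$$

*The lower bound.* Since $\mathbb E\{W_n\}\ge\mu_{n,k}$ for every $k$, one good level is enough. Write $\Xi_n=\rho_ne^{i\theta_n}$ in polar form, and let $\psi_{n,k}:=\theta_n-kt$. By (1.1),
$$
\mu_{n,k}=\frac1{2\pi}\int_{-\pi}^{\pi}\rho_n\cos\psi_{n,k}\,dt.\tag{2.7}
$$
Let $\lambda_n:=\sum_{2\le j\le n}1/j=L_n+O(1)$. Apply $\log(1+z)=z-z^2/2+O(|z|^3)$ to the last product in (2.2). Uniformly for $n\ge1$ and $|t|\le1$, we find
$$
\rho_n=n^{\cos t}\exp\bigl(\tfrac12b_nt^2+O(|t|^3)\bigr),\qquad\theta_n=\lambda_n\sin t+O(|t|^3),\tag{2.8}
$$
where, $\gamma$ being Euler's constant,
$$
b_n:=\log n-\lambda_n+\sum_{2\le j\le n}j^{-2}\longrightarrow\frac{\pi^2}6-\gamma>1.
$$
Take $k_0:=\lfloor\lambda_n\rfloor$ and $\xi:=\lambda_n-k_0\in[0,1)$. Then
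$$
\psi_{n,k_0}=\xi t-\tfrac16L_nt^3+O\bigl(|t|^3(1+L_nt^2)\bigr).
$$
Since $\cos\psi\ge1-\psi^2/2$, the integrand of (2.7) at $k=k_0$ is, for $|t|\le1$, at least
$$
n^{\cos t}\Bigl(1+\tfrac12b_nt^2-\tfrac12\bigl(\xi t-\tfrac16L_nt^3\bigr)^2-C|t|^3(1+L_nt^2)^2\Bigr).
$$
The range $|t|>1$ contributes $O(n^{\cos1})$, by (2.5) and $\rho_n\le\sqrt{S_n}$. Integrating with (2.3) and the normal moments $1,3,15$, we obtain, for large $n$,
$$
\frac{\mu_{n,k_0}}{h_n}\ge1+\frac{b_n+\xi-\xi^2-\frac5{12}}{2L_n}-O(L_n^{-3/2})\ge1+\frac1{4L_n}.\tag{2.9}
$$
This proves Theorem 1.1. □

**3. Moments of the width and the widest level.** The triangle inequality bounds every $\mu_{n,k}$ by
$$
\Lambda_n:=\frac1{2\pi}\int_{-\pi}^{\pi}\rho_n\,dt.
$$
The loss at level $k$ is
$$
\delta_{n,k}:=\Lambda_n-\mu_{n,k}=\frac1{2\pi}\int_{-\pi}^{\pi}\rho_n(1-\cos\psi_{n,k})\,dt\ge0.\tag{3.1}
$$
We compare the fluctuations of the profile with this loss. Put
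$$
\delta_n:=\min_k\delta_{n,k},\qquad U_n:=\max_k\bigl(|Y_{n,k}-\mu_{n,k}|-\tfrac12\delta_{n,k}\bigr)_+,\qquad\omega_n:=\frac{h_n}{L_n}.
$$
We may assume that $n$ is large.

3.1. *Two estimates.* The first concerns only the mean profile.

LEMMA 1. *We have $\Lambda_n=h_n+O(\omega_n)$, $\delta_n=O(\omega_n)$ and, for all $k$,*
$$
\delta_{n,k}\ge\omega_n\bigl(c\min\{\Delta^2,L_n\}-C\bigr).
$$

PROOF. By (2.9), $\rho_n\le\sqrt{S_n}$ and (2.6), we have $h_n\le\mu_{n,k_0}\le\Lambda_n\le h_n+O(\omega_n)$. This gives the first two claims.

For the third, restrict (3.1) to $0\le t\le t_0:=L_n^{-1/2}$. There (2.8) gives $\rho_n\ge cn$ and $\psi_{n,k}=-\Delta t+O(t)$. The inequality $1-\cos(y+z)\le2(1-\cos y)+2(1-\cos z)$ then shows that
$$
1-\cos\psi_{n,k}\ge\tfrac12(1-\cos\Delta t)-Ct^2.
$$
It remains to integrate, using
$$
\int_0^{t_0}(1-\cos\Delta t)\,dt=t_0\Bigl(1-\frac{\sin\Delta t_0}{\Delta t_0}\Bigr)\ge ct_0^3\min\{\Delta^2,L_n\}
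$$
and the fact that $nt_0^3$ is a constant multiple of $\omega_n$. □

For the second estimate we use a standard consequence of the inequalities of Burkholder [3] and Minkowski: if $D_1,D_2,\dots$ are martingale differences and $p\ge2$, then
$$
\Bigl\|\sum_jD_j\Bigr\|_p^2\le C_p\sum_j\|D_j\|_p^2.\tag{3.2}
$$

LEMMA 2. *For each $p\ge2$, $\|U_n\|_p=O(\omega_n)$.*

PROOF. For $|t|\le1$, write $M_n:=Z_n/\Xi_n=1+R_n+iI_n$ with $R_n,I_n$ real. We first show that, for every $p\ge2$ and with $\tau=1$,
$$
\|R_n\|_p=O(t^2),\qquad\|I_n\|_p=O(|t|)\qquad(|t|\le\tau),\tag{3.3}
$$
$$
\|Z_n-\Xi_n\|_p=O(n^{1-\varepsilon})\qquad(\tau\le|t|\le\pi).\tag{3.4}
$$
The bound (3.4) follows from (2.5) and $|Z_n-\Xi_n|\le2n$.

By (2.1), $M_n$ is a martingale with $M_1=1$. Its increments are $u^{d_j}/\Xi_j$ minus its conditional mean. Subtracting the constant $1/\rho_j$ from both terms, we get
$$
M_j-M_{j-1}=X_j-\mathbb E\{X_j\mid\mathcal F_{j-1}\},\qquad X_j:=\frac{e^{i(td_j-\theta_j)}-1}{\rho_j}.
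$$
By (2.8), $\rho_j\ge cj^{\cos1}$ and $\theta_j=O(|t|L_j)$. By (2.1) and (2.2), $\mathbb E\{2^{d_j}\}=j$. Thus $\mathbb P(d_j\ge\log_2j+y)\le2^{-y}$, and every norm $\|d_j\|_p$ is $O(L_j)$. From $|\cos y-1|\le y^2$ and $|\sin y|\le|y|$, we get
$$
\|\operatorname{Re}X_j\|_p=O(t^2L_j^2j^{-\cos1}),\qquad\|\operatorname{Im}X_j\|_p=O(|t|L_jj^{-\cos1}).
$$
Centering at most doubles these norms, and $\sum_jL_j^4j^{-2\cos1}<\infty$. So (3.2) gives (3.3).

We now deduce the lemma from (3.3) and (3.4). For $|t|\le\tau$,
$$
\operatorname{Re}\bigl((Z_n-\Xi_n)e^{-ikt}\bigr)=\rho_n(R_n\cos\psi_{n,k}-I_n\sin\psi_{n,k}).
$$
The key step is the inequality
$$
|I\sin\psi|\le I^2+\tfrac14\sin^2\psi\le I^2+\tfrac12(1-\cos\psi).
$$
Its last term, multiplied by $\rho_n$, is half the integrand of (3.1). Hence (1.1) gives, for all $k$,
$$
|Y_{n,k}-\mu_{n,k}|-\tfrac12\delta_{n,k}\le\int_{|t|\le\tau}\rho_n(|R_n|+I_n^2)\,dt+\int_{\tau\le|t|\le\pi}|Z_n-\Xi_n|\,dt.
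$$
The right side does not involve $k$, so it bounds $U_n$. By Minkowski's inequality, (3.3) with exponent $2p$, and (3.4),
$$
\|U_n\|_p\le C\int_{|t|\le\tau}\rho_nt^2\,dt+O(n^{1-\varepsilon})=O(\omega_n),
$$
where the last step uses (2.8) and (2.3). □

3.2. *Proof of Theorems 1.2 and 1.3.* By the definition of $U_n$,
$$
\Lambda_n-\tfrac32\delta_{n,k}-U_n\le Y_{n,k}\le\Lambda_n-\tfrac12\delta_{n,k}+U_n.
$$
Use the left inequality at a level minimizing $\delta_{n,k}$, and the right one at $k^*$. This gives
$$
\Lambda_n-\tfrac32\delta_n-U_n\le W_n\le\Lambda_n-\tfrac12\delta_{n,k^*}+U_n.\tag{3.5}
$$

*Central moments.* By (3.5), $|W_n-\Lambda_n|\le\frac32\delta_n+U_n$. The two lemmas therefore give
$$
\|W_n-h_n\|_p=O(\omega_n)=O(nL_n^{-3/2})\tag{3.6}
$$
for every $p\ge2$. The moment bound in Theorem 1.2 follows.

*Almost sure convergence.* We interpolate along a subsequence, as in [5]. Let $n_\ell:=\lfloor\exp(\ell^{1/3})\rfloor$. By (3.6), the event $|W_n-h_n|>\omega_nL_n^{\varepsilon}$ has probability $O(\ell^{-p\varepsilon/3})$ at $n=n_\ell$. Taking $p>3/\varepsilon$, we see that almost surely it occurs for only finitely many $\ell$. Both $W_n$ and $h_n$ change by $O(1)$ when a node is added, and
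$$
n_{\ell+1}-n_\ell=O(n_\ell L_{n_\ell}^{-2})=o(\omega_{n_\ell}).
$$
So almost surely $W_n-h_n=O(\omega_nL_n^\varepsilon)$ along all $n$. This completes the proof of Theorem 1.2.

*The widest level.* The outer members of (3.5) give $\delta_{n,k^*}\le3\delta_n+4U_n$. By the two lemmas, for every $p\ge2$,
$$
\bigl\|\min\{(k^*-L_n)^2,L_n\}\bigr\|_p=O(1).
$$
If $1\le T\le L_n^2$ and $|k^*-L_n|\ge T$, then this minimum is at least $\sqrt T$. Markov's inequality with $p\ge2B$ gives the required bound. If $T>L_n^2$, then $|k^*-L_n|\ge T$ forces a node of depth at least $T$. This has probability at most
$$
\sum_{k\ge T}\mu_{n,k}\le2^{-T}\Xi_n(2)\le2^{-T}n^2\le2^{-T}e^{2\sqrt T}=O(T^{-B}).\tag{3.7}
$$
This proves Theorem 1.3. □

**4. General log trees.** Now let $Y_{n,k}$ be the profile of any random tree of size $n$; in particular, $\sum_kY_{n,k}\le n$. The following hypotheses are those of [5], the last two in slightly weaker form.

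CONDITION I. Uniformly in a disc $|u-1|\le\varepsilon_0$,
$$
\Xi_n(u)=g(u)n^{f(u)}\bigl(1+O(n^{-\varepsilon})\bigr),
$$
where $f$ and $g$ are analytic and $f(1)=g(1)=1$.

CONDITION II. Uniformly on the part of the unit circle outside this disc, $\Xi_n(u)=O(n^{1-\varepsilon})$.

From now on,
$$
a:=f'(1),\qquad\sigma^2:=f'(1)+f''(1),\qquad\Delta:=k-aL_n,\qquad h_n:=\frac n{\sqrt{2\pi\sigma^2L_n}},
$$
and the other notation is unchanged.

CONDITION III. For each even $m$, uniformly for $|\Delta|\le L_n^{2/3}$,
$$
\|Y_{n,k}-\mu_{n,k}\|_m=O\bigl((1+|\Delta|)L_n^{-1}\mu_{n,k}\bigr).
$$

As is implicit in [5], we take $\sigma^2>0$ and $\varepsilon_0$ small. Being limits obtained from $\Xi_n$, the functions $f$ and $g$ are real for real $u$, and $f$ is nondecreasing there. Thus $a>0$, and $\operatorname{Re}f(e^{it})\le1-ct^2$ in the disc. Conditions I and II then imply, for every fixed $\tau>0$,
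$$
\rho_n=O(n^{1-\varepsilon})\qquad(\tau\le|t|\le\pi).\tag{4.1}
$$

THEOREM 4.1 (Width regularity). *Under Conditions* I–III, *for all $s\ge0$ and $B>0$,*
$$
\mathbb E\{W_n\}=h_n\bigl(1+O(L_n^{-1})\bigr),\qquad\mathbb E\{|W_n-\mathbb E\{W_n\}|^s\}=O(n^sL_n^{-3s/2}),
$$
$$
\mathbb P(|k^*-aL_n|\ge T)=O(T^{-B})\qquad(T\ge1).
$$
*If the trees grow by insertions, each changing the width by a bounded amount, then $W_n/\mathbb E\{W_n\}\to1$ almost surely.*

PROOF. Section 3.2 applies with $k^*-aL_n$ in place of $k^*-L_n$, and with a fixed $r>1$ near $1$ in place of $2$ in (3.7). The expected width follows from (3.6). So it suffices to establish Lemmas 1 and 2.

*Lemma* 1, *from Conditions* I *and* II. Expanding $f(e^{it})$ and $\log g(e^{it})$ on a small arc $|t|\le\tau$, we get
$$
\rho_n=n\exp\bigl(-\tfrac12\sigma^2L_nt^2+O(t^2+L_nt^4+n^{-\varepsilon})\bigr)=O(ne^{-cL_nt^2}),
$$
$$
\psi_{n,k}=-\Delta t+O(|t|+L_n|t|^3+n^{-\varepsilon}).
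$$
Integrating the first formula and using (4.1) gives $\Lambda_n=h_n+O(\omega_n)$. For $|\Delta|\le1$, the inequality $1-\cos\psi\le\psi^2/2$ in (3.1) gives $\delta_{n,k}=O(\omega_n)$. The lower bound on $\delta_{n,k}$ is proved as before; the term $n^{-\varepsilon}$ adds only $o(\omega_n)$.

*Lemma* 2, *from Condition* III. Here we streamline the moment argument of [5]. With $e_k:=|Y_{n,k}-\mu_{n,k}|$, we have
$$
\mathbb E\{U_n^p\}\le\sum_k\mathbb E\bigl\{(e_k-\tfrac12\delta_{n,k})_+^p\bigr\}.
$$
Fix an even $m\ge3p+4$. Since $\mu_{n,k}\le\Lambda_n$, Condition III gives $\|e_k\|_m=O((1+|\Delta|)\omega_n)$ for $|\Delta|\le L_n^{2/3}$. By Lemma 1, there is a constant $K\ge1$ such that $\delta_{n,k}\ge c\omega_n|\Delta|^{3/2}$ for $K\le|\Delta|\le L_n^{2/3}$. In this range, the $k$th term is at most
$$
\mathbb E\{e_k^m\}\,(\tfrac12\delta_{n,k})^{p-m}=O(\omega_n^p\Delta^{-2}).
$$
The boundedly many terms with $|\Delta|<K$ are $O(\omega_n^p)$ each. For the remaining terms use $\mathbb E\{e_k^p\}\le2n^{p-1}\mu_{n,k}$. Condition I at $u=\exp(\pm L_n^{-1/2})$ gives $\sum_k\mu_{n,k}\exp(\pm\Delta L_n^{-1/2})=O(n)$, so
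$$
\sum_{|\Delta|>L_n^{2/3}}\mu_{n,k}=O\bigl(n\exp(-L_n^{1/6})\bigr).
$$
Altogether, $\mathbb E\{U_n^p\}=O(\omega_n^p)$. □

**5. Trees with independent subtrees.** In [5], Condition III is checked family by family, through inductions on the order of the moment. A single argument makes this unnecessary.

*The model.* The tree of size $n$ stores $n$ items, and $Y_{n,k}$ counts the items at depth $k$. Each node stores at least one item and at most a fixed number $\kappa$. Given the sizes of the subtrees of the root, these subtrees are independent trees of the same family with those sizes. Degrees need not be bounded.

This covers quad trees, grid trees, generalized $m$-ary search trees, and plane-oriented and other increasing trees. For Conditions I and II in these examples we refer to [5]; we do not reprove them.

THEOREM 5.1. *For trees with independent subtrees, the conclusions of Theorem* 4.1 *hold under Conditions* I *and* II *alone.*

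We decompose $Z_n$ by generations, as is customary for branching random walks; see Biggins [1]. Drmota, Janson and Neininger [7] study the normalized polynomial of search trees by the contraction method.

*Sizes of subtrees.* Let $|v|$ be the depth of a node $v$, let $N_v$ be the size of its subtree, and put $x_v:=N_v/n$. For fixed real $r$ near $1$, Condition I shows that $\Xi_j(r)$ is of exact order $j^{f(r)}$ for $j\ge1$. Since $\Xi_n(r)\ge r^\ell\,\mathbb E\{\sum_{|v|=\ell}\Xi_{N_v}(r)\}$, we get
$$
\mathbb E\Bigl\{\sum_{|v|=\ell}x_v^{f(r)}\Bigr\}\le Cr^{-\ell}.\tag{5.1}
$$
Fix two such numbers $r_-<1<r_+$ with $f(r_-)<1$ and $f(r_+)\le3/2$.

LEMMA 3. *For each $p\ge2$ there are $\eta,C>0$ with the following property. If $|u|\le1+\eta$, $\alpha\ge1-\eta$, $A\ge1$ and $|\Xi_j(u)|\le Aj^\alpha$ for all $j\ge1$, then $\|Z_n(u)\|_p\le CAn^\alpha$ for all $n$.*

PROOF. Choose $\eta\le1/4$ with $1-p\eta\ge f(r_-)$ and $(1+\eta)^p<r_+$. Reveal the sizes $N_v$ one generation at a time. The successive changes in the conditional expectation of $Z_n(u)$ give
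$$
Z_n(u)-\Xi_n(u)=\sum_{\ell\ge0}u^\ell\sum_{|v|=\ell}\zeta_v,\qquad\zeta_v:=\kappa_v+u\sum_w\Xi_{N_w}(u)-\Xi_{N_v}(u).
$$
Here $w$ runs over the children of $v$, and $\kappa_v\le\kappa$ is the number of items in $v$. Given the sizes down to depth $\ell$, the $\zeta_v$ with $|v|=\ell$ are independent and centered.

Put $y_w:=N_w/N_v$, so that $\sum_wy_w\le1$. Then $|\zeta_v|\le CAN_v^\alpha(1+\sum_wy_w^{1-\eta})$, and Jensen's inequality with weights $y_w$ gives
$$
\Bigl(\sum_wy_w^{1-\eta}\Bigr)^p\le\sum_wy_w^{1-p\eta}\le\sum_wy_w^{f(r_-)}.
$$
The last sum has bounded conditional mean, by (5.1) with $\ell=1$ in the subtree of $v$. So the conditional $L^p$ norm of $\zeta_v$ is at most $CAN_v^\alpha$. Applying (3.2) conditionally,
$$
\mathbb E\Bigl\{\Bigl|\sum_{|v|=\ell}\zeta_v\Bigr|^p\Bigr\}\le(CAn^\alpha)^p\,\mathbb E\Bigl\{\Bigl(\sum_{|v|=\ell}x_v^{2\alpha}\Bigr)^{p/2}\Bigr\}\le(CAn^\alpha)^pr_+^{-\ell}.
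$$
The last step uses (5.1): as $2\alpha\ge3/2$, the inner sum is at most $1$ and at most $\sum_{|v|=\ell}x_v^{f(r_+)}$. Since $\sum_\ell(1+\eta)^\ell r_+^{-\ell/p}$ converges, the lemma follows. □

PROOF OF THEOREM 5.1. Lemma 1 was derived in Section 4 from Conditions I and II. For Lemma 2, it suffices to prove (3.3) and (3.4) for each $p$, with some $\tau>0$ depending on $p$.

Condition I and Lemma 3, with $\alpha=\operatorname{Re}f(u)$, show that $M_n(u):=Z_n(u)/\Xi_n(u)$ is analytic and bounded in $L^p$ on a small disc $|u-1|\le2\tau$, uniformly for large $n$. Also $M_n(1)=1$, because $Z_n(1)=n$. Cauchy's formula then gives
$$
\|M_n'(1)\|_p=O(1),\qquad\|M_n(u)-1-M_n'(1)(u-1)\|_p=O(|u-1|^2)\qquad(|u-1|\le\tau).
$$
Since $M_n'(1)$ is real and $\operatorname{Re}(e^{it}-1)=O(t^2)$, this proves (3.3). Finally, (4.1) and Lemma 3, with $\alpha=1-\varepsilon$ and $\varepsilon\le\eta$, prove (3.4). □
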